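\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Pb}{\mathrm{PSH}_b}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Capb}{\mathrm{Cap}_\beta}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Range of Monge-Amp\`ere operators via an obstacle problem]{The range of complex Monge-Amp\`ere operators on compact Hermitian manifolds via an obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a smooth closed real $(1,1)$-form of positive volume on a compact Hermitian manifold, admitting a bounded $\beta$-plurisubharmonic function $\rho$. We give a short proof of the theorems of Li-Wang-Zhou on the range of the non-pluripolar Monge-Amp\`ere operator on $\mathcal E^p(X,\beta)$ and on $\mathcal E(X,\beta)$. The main step is to maximize a concave functional over the potentials lying above $\rho$. Only the Bedford-Taylor theory of bounded plurisubharmonic functions is used, and $\rho$ need not be continuous.
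\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected Hermitian manifold of dimension $n$, and $\beta$ is a smooth closed real $(1,1)$-form on $X$. We write $\PSH(X,\beta)$ for the set of quasi-plurisubharmonic functions $u\not\equiv-\infty$ with $\beta+dd^cu\geq0$. Our standing assumptions are that $\PSH(X,\beta)$ contains a bounded function $\rho$ and that $\int_X\beta^n=1$.

Li-Wang-Zhou \cite{LWZ24} studied the equation
\begin{equation}\label{eq:main}
\langle(\beta+dd^c\varphi)^n\rangle=\mu,\qquad \varphi\in\PSH(X,\beta),
\end{equation}
whose left-hand side is the non-pluripolar product. Here $\mu$ is a probability measure which is non-pluripolar, meaning that it vanishes on (locally) pluripolar sets. The K\"ahler case is treated in \cite{GZ07,BEGZ10,BBGZ13,DDL21}. For other results on Hermitian manifolds, see \cite{LWZ23,LLZ,PSW24,ALS25,Li26}.

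We keep the notation of \cite{LWZ24}. The class $\mathcal E(X,\beta)$ consists of those $\varphi$ for which $\langle(\beta+dd^c\varphi)^n\rangle$ has mass one. Such a $\varphi$ lies in $\mathcal E^p(X,\beta)$ if $|\varphi|^p$ is integrable for this measure. The capacity of a Borel set $B$ is
\[
\Capb(B):=\sup\Big\{\int_B(\beta+dd^cv)^n:\ v\in\PSH(X,\beta),\ \rho\leq v\leq\rho+1\Big\},
\]
and $\mu\in\mathcal H(A,a,\beta)$ means that $\mu(B)\leq A\,\Capb(B)^a$ for all $B$. We give new proofs of the three results announced in the introduction of \cite{LWZ24}.

\begin{thm}[{\cite[Theorem 1.1]{LWZ24}}]\label{thm:Ep}
Let $p\geq1$ and $a>\frac p{p+1}$. If $\mu\in\mathcal H(A,a,\beta)$ is a probability measure, then \eqref{eq:main} has exactly one solution with $\sup_X\varphi=0$, and this solution belongs to $\mathcal E^p(X,\beta)$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.3]{LWZ24}}]\label{cor:bdd}
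If $a>1$, the solution in Theorem \ref{thm:Ep} is bounded.
\end{cor}

\begin{rem}
For a K\"ahler form $\beta$, Theorem \ref{thm:Ep} is due to Guedj-Zeriahi \cite{GZ07}. For a semipositive form on a K\"ahler manifold, Corollary \ref{cor:bdd} is due to Eyssidieux-Guedj-Zeriahi \cite{EGZ09}, following Ko{\l}odziej \cite{Kol98}.
\end{rem}

\begin{thm}[{cf. \cite[Theorem 1.5]{LWZ24}}]\label{thm:E}
Both of the following statements hold.
\begin{itemize}
\item[(1)] For every non-pluripolar probability measure $\mu$, equation \eqref{eq:main} has a solution in $\mathcal E(X,\beta)$.
\item[(2)] A Borel set $B$ is pluripolar if and only if $\Capb(B)=0$.
\end{itemize}
\end{thm}

\begin{rem}
The statement in \cite{LWZ24} is that (1) and (2) are equivalent when $\rho$ is continuous, so it is contained in Theorem \ref{thm:E}. We do not claim the stronger statement as new: see \cite[Theorem A]{GZ07} for K\"ahler forms, and \cite{LLZ} for non-pluripolar measures in the present setting. Our contribution is the proof.
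\end{rem}

The proofs in \cite{LWZ24} follow \cite{GZ07}. They start from the solution for $L^p$ densities \cite{LWZ23}, regularize $\mu$, and pass to the limit in weighted energy classes. General measures are reached through Rainwater's decomposition theorem \cite{Rai69} and an Orlicz weight. Regularization and Rainwater's theorem are also used in the recent work \cite{Li26}. The variational method of \cite{BBGZ13} needs no smooth solutions. However, it works with unbounded potentials of finite energy, treats measures dominated by capacity first, and again decomposes a general measure.

We replace these steps by a single statement about bounded potentials (Proposition \ref{prop:key}):
\begin{quote}
\emph{Every finite non-pluripolar measure of mass greater than one dominates the Monge-Amp\`ere measure of a bounded $\beta$-psh function.}
\end{quote}
To prove it, we maximize the functional of \cite{BBGZ13} under the constraint $u\geq\rho$. The constraint bounds a maximizing sequence from below, and the excess mass bounds it from above. Applied to $(1+2^{-j})\mu$, the statement solves \eqref{eq:main} for all $\mu$ at once. It also gives bounded potentials whose Monge-Amp\`ere measure is carried by a prescribed set. These take the place of a K\"ahler form in the proofs of integrability and uniqueness. As a result we need no earlier solution of a global Monge-Amp\`ere equation, no decomposition of measures and no volume-capacity estimate. Nor do we need comparison or convergence theorems for unbounded potentials.

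The closest earlier arguments are those of \cite{BBGZ13} and of Darvas-Di Nezza-Lu \cite[\S4]{DDL21}. The latter also pass through supersolutions with Monge-Amp\`ere measure at most $b\mu$, $b>1$, but construct them by solving auxiliary Monge-Amp\`ere equations. For $n=1$ our constrained problem is a classical obstacle problem. We have not found it used for the present purpose. Other borrowed arguments are credited where they occur.

Section \ref{sect:pre} lists the classical facts that we use. Section \ref{sect:E} solves the obstacle problem and proves Theorem \ref{thm:E}. Section \ref{sect:Ep} deduces Theorem \ref{thm:Ep} and Corollary \ref{cor:bdd}.

\section{Preliminaries}\label{sect:pre}

Put $\Pb:=\PSH(X,\beta)\cap L^\infty(X)$. For $u\in\Pb$, write $\beta_u:=\beta+dd^cu$ and $\MA(u):=\beta_u^n$. We use the following classical facts from \cite{BT82,BT87}; see also the book \cite{GZ17}. Since $\beta$ is closed, it has smooth local potentials. The facts therefore follow from the local theory and Stokes' theorem, and require no K\"ahler metric.

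\begin{itemize}
\item[(F1)] There is a constant $C_0$ with $\int_X(\sup_Xu-u)\,\omega^n\leq C_0$ for all $u\in\PSH(X,\beta)$.

\item[(F2)] For $u_1,\dots,u_n\in\Pb$, the product $\beta_{u_1}\wedge\dots\wedge\beta_{u_n}$ is a non-pluripolar probability measure. The operator $\MA$ is weakly continuous along uniformly bounded sequences that decrease, or increase almost everywhere, to an element of $\Pb$.

\item[(F3)] For $u,v\in\Pb$, we have $\MA(\max\{u,v\})=\MA(u)$ on $\{u>v\}$.

\item[(F4)] If $u_j\in\PSH(X,\beta)$ are uniformly bounded above, then $(\sup_ju_j)^*$ is $\beta$-psh and equals $\sup_ju_j$ outside a pluripolar set.

\item[(F5)] For $h\in C(X)$, the envelope $P(h):=\sup\{u\in\PSH(X,\beta):u\leq h\}$ lies in $\Pb$, and $\MA(P(h))$ is carried by $\{P(h)=h\}$.

\item[(F6)] Every non-pluripolar Borel set carries a non-pluripolar probability measure.

\item[(F7)] Let $T=\beta_{u_1}\wedge\dots\wedge\beta_{u_{n-1}}$ with $u_i\in\Pb$. On the span of the differences of elements of $\Pb$, the bilinear form
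\[
(f,g)_T:=-\int_Xf\,dd^cg\wedge T=\int_Xdf\wedge d^cg\wedge T
\]
is symmetric and positive semidefinite. We put $\|f\|_T^2:=(f,f)_T$.
\end{itemize}

The next two lemmas are standard, and we recall their short proofs.

\begin{lem}\label{lem:comp}
Let $u,v\in\Pb$.
\begin{itemize}
\item[(i)] If $\MA(u)$ and $\MA(v)$ dominate a positive measure $\sigma$, then so does $\MA(\max\{u,v\})$.
\item[(ii)] $\int_{\{u<v\}}\MA(v)\leq\int_{\{u<v\}}\MA(u)$.
\end{itemize}
\end{lem}

\begin{proof}
By (F3), the probability measure $\MA(\max\{u+\varepsilon,v\})$ dominates
\[
\one_{\{u+\varepsilon>v\}}\MA(u)+\one_{\{u+\varepsilon<v\}}\MA(v).
\]
For (i), let $\varepsilon\searrow0$ through values with $\sigma(\{u+\varepsilon=v\})=0$ and use (F2). For (ii), take total masses to get $\int_{\{u+\varepsilon<v\}}\MA(v)\leq\int_{\{u+\varepsilon\leq v\}}\MA(u)$, and let $\varepsilon\searrow0$.
\end{proof}

The Monge-Amp\`ere energy of $u\in\Pb$ is
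\[
E(u):=\frac1{n+1}\sum_{j=0}^n\int_X(u-\rho)\,\beta_u^j\wedge\beta_\rho^{n-j}.
\]

\begin{lem}[{cf. \cite{BB10}}]\label{lem:energy}
The functional $E$ is concave on $\Pb$, and
\begin{equation}\label{eq:energy}
\int_X(u-v)\,\MA(u)\leq E(u)-E(v)\leq\int_X(u-v)\,\MA(v).
\end{equation}
\end{lem}

\begin{proof}
Let $u_t=v+t(u-v)$ for $0\leq t\leq1$, and let $e_j=\int_X(u-v)\,\beta_{u_t}^j\wedge\beta_\rho^{n-j}$. By (F7), the $j$-th integral in $E(u_t)$ has derivative $(j+1)e_j-je_{j-1}$. Summing gives $\frac d{dt}E(u_t)=\int_X(u-v)\,\MA(u_t)$. The second derivative is $-n\|u-v\|_T^2\leq0$, where $T=\beta_{u_t}^{n-1}$. Both claims follow.
\end{proof}

\begin{defn}[\cite{BT87,GZ07,BEGZ10}]
For $\varphi\in\PSH(X,\beta)$, put $\varphi^{(k)}:=\max\{\varphi,\rho-k\}$ and
\[
\MA(\varphi)=\langle(\beta+dd^c\varphi)^n\rangle:=\lim_{k\to\infty}\one_{\{\varphi>\rho-k\}}\MA(\varphi^{(k)}).
\]
\end{defn}

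By (F3) the sequence is increasing, and its limit agrees with $\MA(\varphi^{(k)})$ on $\{\varphi>\rho-k\}$. The limit has mass at most one. If it is a probability measure $\mu$, then
\begin{equation}\label{eq:trunc}
\MA(\varphi^{(k)})=\mu\ \text{ on }\{\varphi>\rho-k\},\qquad
\int_{\{\varphi\leq\rho-k\}}\MA(\varphi^{(k)})=\mu(\{\varphi\leq\rho-k\}).
\end{equation}

\section{Range of the Monge-Amp\`ere operator on $\mathcal E(X,\beta)$}\label{sect:E}

All three results rest on the following proposition.

\begin{prop}\label{prop:key}
Let $\nu$ be a non-pluripolar positive measure with $1<\nu(X)<\infty$. Then there is $u\in\Pb$ with $\MA(u)\leq\nu$.
\end{prop}

\begin{proof}
Consider the concave functional
\[
F(u):=E(u)-\int_X(u-\rho)\,d\nu\qquad\text{on}\qquad\mathcal K:=\{u\in\Pb:u\geq\rho\}.
\]
Since $F(\rho)=0$, there are $u_j\in\mathcal K$, $j\geq1$, with $0\leq F(u_j)\to\sup_{\mathcal K}F\in[0,+\infty]$.

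\smallskip
\emph{Step 1. The numbers $M_j:=\sup_X(u_j-\rho)$ are bounded.}
Otherwise we may assume $M_j\geq2^j$. The functions
\[
g_j:=\frac{u_j-\rho}{M_j}-1
\]
take values in $[-1,0]$, and $\int_X|g_j|\,\omega^n\leq C2^{-j}$ by (F1). Up to an additive constant, $\rho+g_1+\dots+g_N$ is a convex combination of $\rho,u_1,\dots,u_N$. These sums therefore decrease to an integrable $\beta$-psh function. This function is finite outside a pluripolar set, so $g_j\to0$ $\nu$-almost everywhere. Since $E(u_j)\leq M_j$, dominated convergence gives the contradiction
\[
0\leq\frac{F(u_j)}{M_j}\leq1-\int_X(1+g_j)\,d\nu\longrightarrow1-\nu(X)<0.
\]

\smallskip
\emph{Step 2. $F$ attains its maximum on $\mathcal K$.}
By Step 1 the $u_j$ are uniformly bounded, so a subsequence converges weakly in $L^2(\nu)$. By Mazur's lemma, suitable convex combinations of its tails converge $\nu$-almost everywhere. Since $F$ is concave, they form a maximizing sequence, which we again call $(u_j)$.

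The functions $v_j:=(\sup_{i\geq j}u_i)^*$ decrease to some $u\in\mathcal K$. By (F4), $u_j\to u$ $\nu$-almost everywhere, so $\int_Xu_j\,d\nu\to\int_Xu\,d\nu$. By \eqref{eq:energy},
\[
E(u_j)-E(u)\leq\int_X(u_j-u)\,\MA(u)\leq\int_X(v_j-u)\,\MA(u)\longrightarrow0.
\]
Hence $F(u)=\sup_{\mathcal K}F$.

\smallskip
\emph{Step 3. $\MA(u)\leq\nu$.}
Choose continuous functions $h_j\searrow u$. Given $0\leq f\in C(X)$ and $t>0$, put $w_j:=P(h_j+tf)$. Then $w_j\geq u$, so $w_j\in\mathcal K$ and $F(w_j)\leq F(u)$. Using in turn (F5), \eqref{eq:energy} and this inequality, we get
\[
t\int_Xf\,\MA(w_j)\leq\int_X(w_j-u)\,\MA(w_j)\leq E(w_j)-E(u)\leq\int_X(w_j-u)\,d\nu.
\]
The $w_j$ decrease to some $w^t\in\Pb$ with $u\leq w^t\leq u+tf$. By (F2) and monotone convergence,
\[
\int_Xf\,\MA(w^t)\leq\int_Xf\,d\nu.
\]
As $t\searrow0$ we have $w^t\searrow u$, so $\int_Xf\,\MA(u)\leq\int_Xf\,d\nu$.
\end{proof}

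\begin{rem}
The use of convex combinations in Step 2 is a familiar device, cf. \cite{Ceg98,GZ07,LWZ24}. Perturbing a maximizer by envelopes, as in Step 3, is the idea of \cite{BB10,BBGZ13} and goes back to Alexandrov. Here only upward perturbations are needed, and they respect the constraint.
\end{rem}

\begin{cor}\label{cor:carried}
For every non-pluripolar Borel set $B$, there is $\psi\in\Pb$ such that $\MA(\psi)$ is carried by $B$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:key} to twice the measure given by (F6).
\end{proof}

\begin{thm}[=Theorem \ref{thm:E}]
Every non-pluripolar probability measure $\mu$ equals $\MA(\varphi)$ for some $\varphi\in\mathcal E(X,\beta)$. A Borel set $B$ is pluripolar if and only if $\Capb(B)=0$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:key}, there are $u_j\in\Pb$ with $\sup_Xu_j=0$ and
\[
\MA(u_j)=f_j\mu,\qquad0\leq f_j\leq1+2^{-j}.
\]
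The nonnegative functions $1+2^{-j}-f_j$ have $\mu$-integral $2^{-j}$, so $f_j\to1$ $\mu$-almost everywhere. Thus $g_j:=\inf_{i\geq j}f_i$ increases to $1$ $\mu$-almost everywhere.

As in \cite{GZ07}, we pass to the upper envelopes $v_j:=(\sup_{i\geq j}u_i)^*\in\Pb$. Lemma \ref{lem:comp}(i) gives $\MA(\max\{u_j,\dots,u_N\})\geq g_j\mu$ for all $N\geq j$, so $\MA(v_j)\geq g_j\mu$ by (F2). The $v_j$ decrease to a function $\varphi$, which lies in $\PSH(X,\beta)$ because $\int_Xv_j\,\omega^n\geq-C_0$.

Fix $k$. Since $\{\varphi>\rho-k\}\subset\{v_j>\rho-k\}$, (F3) gives
\[
\MA(\max\{v_j,\rho-k\})\geq\one_{\{\varphi>\rho-k\}}\,g_j\mu.
\]
Letting $j\to\infty$ and using (F2), we obtain $\MA(\varphi^{(k)})\geq\one_{\{\varphi>\rho-k\}}\mu$. Hence $\MA(\varphi)\geq\one_{\{\varphi>-\infty\}}\mu=\mu$. As $\MA(\varphi)$ has mass at most one, it equals $\mu$, and $\varphi\in\mathcal E(X,\beta)$.

If $B$ is pluripolar, then $\Capb(B)=0$ by (F2). If it is not, take $\psi$ from Corollary \ref{cor:carried}. After adding a constant, $0\leq\psi-\rho\leq N$ for some $N\geq1$. Testing the capacity with $v=\rho+(\psi-\rho)/N$ gives $\Capb(B)\geq N^{-n}\int_B\MA(\psi)=N^{-n}>0$.
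\end{proof}

\section{Range of the Monge-Amp\`ere operator on $\mathcal E^p(X,\beta)$}\label{sect:Ep}

It remains to prove integrability and uniqueness. The first lemma is a variant of the capacity estimate in \cite[\S5]{GZ07}. We measure sublevel sets from a potential given by Corollary \ref{cor:carried}, which makes the usual volume term vanish.

\begin{lem}\label{lem:cap}
Let $\varphi\in\mathcal E(X,\beta)$ and $\mu=\MA(\varphi)$. There are $\psi\in\Pb$ and $L>1$ such that
\[
\Capb(\{\varphi<\psi-Lt\})\leq\frac{2^n}t\,\mu(\{\varphi<\psi-t\})\qquad\text{for all }t\geq1.
\]
\end{lem}

\begin{proof}
Choose $c$ such that $\{\varphi>c\}$ has positive volume, and $\psi\in\Pb$ such that $\MA(\psi)$ is carried by this set. After subtracting a constant, $\psi\leq c$. Put $M:=\sup_X|\psi-\rho|+1$ and $L:=2M+1$.

Fix $t\geq1$ and let $U:=\{\varphi<\psi-t\}$. Take $u:=\varphi^{(k)}$ with $k$ so large that $\rho-k<\psi-Lt$. Then $U=\{u<\psi-t\}$, and $U$ contains $\{\varphi\leq\rho-k\}$. By the choice of $\psi$ and by \eqref{eq:trunc},
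\[
\int_U\MA(\psi)=0,\qquad\int_U\MA(u)=\mu(U).
\]
Put $y:=(1-\frac1t)\psi+\frac1tu$ and $z:=\frac12(\psi+u)$. The binomial formula gives
\[
\MA(y)\leq\MA(\psi)+\frac1t(\beta_\psi+\beta_u)^n=\MA(\psi)+\frac{2^n}t\MA(z).
\]
Let $v\in\Pb$ with $\rho\leq v\leq\rho+1$. Then $|v-\psi|\leq M$, so
\[
\{\varphi<\psi-Lt\}\subset\{y<v-M-1\}\subset U=\{u<z-t/2\}.
\]
Applying Lemma \ref{lem:comp}(ii) twice, we get
\[
\int_{\{\varphi<\psi-Lt\}}\MA(v)\leq\int_U\MA(y)\leq\frac{2^n}t\int_U\MA(z)\leq\frac{2^n}t\int_U\MA(u)=\frac{2^n}t\,\mu(U).\qedhere
\]
\end{proof}

For uniqueness we use B{\l}ocki's integration by parts argument \cite{Blo03}; see also \cite{GZ07,BBGZ13}. In \cite{Blo03} the argument ends by using the strict positivity of a K\"ahler form. Here it ends with Corollary \ref{cor:carried}.

\begin{lem}\label{lem:unique}
If $\varphi_1,\varphi_2\in\mathcal E^1(X,\beta)$ and $\MA(\varphi_1)=\MA(\varphi_2)=\mu$, then $\varphi_1-\varphi_2$ is constant.
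\end{lem}

\begin{proof}
We may assume $\varphi_1,\varphi_2\leq\rho$. Fix $\psi\in\Pb$. Suppressing the dependence on $k$, put
\[
u:=\varphi_1^{(k)},\qquad v:=\varphi_2^{(k)},\qquad w:=u-v,\qquad z:=\tfrac12(u+v),\qquad g:=\psi-z,
\]
and $T_l:=\beta_\psi^l\wedge\beta_z^{n-1-l}$ for $0\leq l\leq n-1$. Note that $\MA(\psi)-\MA(z)=dd^cg\wedge\sum_lT_l$.

\smallskip
\emph{Step 1. $\|g\|_{T_l}$ stays bounded as $k\to\infty$.}
By \eqref{eq:energy} and \eqref{eq:trunc},
\[
-E(u)\leq\int_X(\rho-u)\,\MA(u)=\int_X(\rho-u)\,d\mu\leq\int_X(\rho-\varphi_1)\,d\mu<\infty,
\]
and likewise for $v$. By concavity, $-E(z)$ is bounded above. Since $z\leq\rho$, the definition of $E$ gives $\int_X(\rho-z)\,\MA(z)\leq-(n+1)E(z)$. Therefore
\[
\sum_l\|g\|_{T_l}^2=\int_X(\psi-z)\big(\MA(z)-\MA(\psi)\big)\leq2\sup_X|\psi-\rho|-(n+1)E(z)
\]
is bounded.

\smallskip
\emph{Step 2. $\|w\|_{T_l}\to0$ as $k\to\infty$.}
The probability measures $\MA(u)$ and $\MA(v)$ both equal $\mu$ on $G_k:=\{\min\{\varphi_1,\varphi_2\}>\rho-k\}$, and $|w|\leq k$. As $T_0$ is a convex combination of the currents $\beta_u^i\wedge\beta_v^{n-1-i}$,
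\[
\|w\|_{T_0}^2\leq\sum_{i=0}^{n-1}\|w\|^2_{\beta_u^i\wedge\beta_v^{n-1-i}}=\int_Xw\,\big(\MA(v)-\MA(u)\big)\leq2k\,\mu(X\setminus G_k).
\]
This tends to $0$ because $\varphi_1,\varphi_2\in L^1(\mu)$.

For $l\leq n-2$, put $S:=\beta_\psi^l\wedge\beta_z^{n-2-l}$. Then $T_{l+1}-T_l=dd^cg\wedge S$ and $(\beta_u+\beta_v)\wedge S=2T_l$. Since $dd^cw=\beta_u-\beta_v$, the Cauchy-Schwarz inequality gives
\begin{align*}
\|w\|_{T_{l+1}}^2-\|w\|_{T_l}^2&=-\int_Xw\,dd^cg\wedge(\beta_u-\beta_v)\wedge S\\
&=(w,g)_{\beta_u\wedge S}-(w,g)_{\beta_v\wedge S}\leq2\|w\|_{T_l}\|g\|_{T_l}.
\end{align*}
The claim follows from Step 1 by induction on $l$.

\smallskip
\emph{Step 3. Conclusion.}
By Steps 1 and 2, $\int_Xw\,(\MA(z)-\MA(\psi))=\sum_l(w,g)_{T_l}\to0$. Since $\psi$ was arbitrary,
\begin{equation}\label{eq:test}
\lim_{k\to\infty}\int_Xw\,\big(\MA(\psi_2)-\MA(\psi_1)\big)=0\qquad\text{for all }\psi_1,\psi_2\in\Pb.
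\end{equation}
Suppose that $\varphi_1-\varphi_2$ is not constant almost everywhere with respect to $\omega^n$. Then there are $s_1<s_2$ and $k_0$ such that
\[
B_1:=G_{k_0}\cap\{\varphi_1\leq\varphi_2+s_1\},\qquad B_2:=G_{k_0}\cap\{\varphi_1\geq\varphi_2+s_2\}
\]
both have positive volume. By Corollary \ref{cor:carried}, choose $\psi_i\in\Pb$ with $\MA(\psi_i)$ carried by $B_i$. For $k\geq k_0$ we have $w=\varphi_1-\varphi_2$ on $G_{k_0}$, so the integral in \eqref{eq:test} is at least $s_2-s_1$. This is a contradiction. Hence $\varphi_1=\varphi_2+C$ almost everywhere for some constant $C$. Both sides are $\beta$-psh, so equality holds everywhere.
\end{proof}

\begin{thm}[=Theorem \ref{thm:Ep}]
Let $p\geq1$, $a>\frac p{p+1}$, and let $\mu\in\mathcal H(A,a,\beta)$ be a probability measure. Exactly one $\varphi\in\PSH(X,\beta)$ satisfies $\MA(\varphi)=\mu$ and $\sup_X\varphi=0$, and it belongs to $\mathcal E^p(X,\beta)$.
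\end{thm}

\begin{proof}
By Theorem \ref{thm:E}, $\mu$ is non-pluripolar and a solution exists. Let $\varphi$ be any solution. Take $\psi$ and $L$ from Lemma \ref{lem:cap}, and put $m(t):=\mu(\{\varphi<\psi-t\})$. Then
\[
m(Lt)\leq A\big(2^nm(t)/t\big)^a\qquad(t\geq1).
\]
Thus $m(t)=O(t^{-q})$ as $t\to\infty$ implies $m(t)=O(t^{-a(q+1)})$. Starting from $q=0$, we obtain $m(t)=O(t^{-q})$ for $q=a+a^2+\dots+a^j$ and every $j$. Since
\[
\sum_{j\geq1}a^j>\sum_{j\geq1}\Big(\frac p{p+1}\Big)^j=p,
\]
one of these exponents exceeds $p$. Hence $\int_1^\infty t^{p-1}m(t)\,dt<\infty$, that is, $\varphi\in L^p(\mu)$. So every solution lies in $\mathcal E^p(X,\beta)\subset\mathcal E^1(X,\beta)$, and Lemma \ref{lem:unique} gives uniqueness.
\end{proof}

Boundedness for $a>1$ now follows from the usual iteration \cite{Kol98,EGZ09}.

\begin{cor}[=Corollary \ref{cor:bdd}]
If $a>1$, the solution $\varphi$ is bounded.
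\end{cor}

\begin{proof}
Put $U_t:=\{\varphi<\rho-t\}$. Let $t>0$, $0<s\leq1$ and $k>t+1$. For $v\in\Pb$ with $\rho\leq v\leq\rho+1$, the function $v':=(1-s)\rho+sv-t-s$ satisfies
\[
\MA(v')\geq s^n\MA(v),\qquad U_{t+s}\subset\{\varphi^{(k)}<v'\}\subset U_t.
\]
Lemma \ref{lem:comp}(ii) and \eqref{eq:trunc} give
\begin{equation}\label{eq:iter}
s^n\,\Capb(U_{t+s})\leq\mu(U_t),\qquad\text{hence}\qquad\mu(U_{t+s})\leq As^{-na}\mu(U_t)^a.
\end{equation}
Let $b:=na/(a-1)$. Choose $t_0$ so large that $\delta:=\mu(U_{t_0})$ satisfies $A\delta^{a-1}\leq2^{-b}$, and put $t_{j+1}:=t_j+2^{-j}$. By induction, $\mu(U_{t_j})\leq\delta2^{-bj}$, so $\mu(U_{t_0+2})=0$. Then $\Capb(U_{t_0+3})=0$ by \eqref{eq:iter}, and $U_{t_0+3}$ is pluripolar by Theorem \ref{thm:E}. Thus $\varphi\geq\rho-t_0-3$ almost everywhere, and therefore everywhere.
\end{proof}

\begin{thebibliography}{BBGZ13}

\bibitem[ALS25]{ALS25} O. Alehyane, C. H. Lu and M. Salouf, \emph{Monge-Amp\`ere equations with prescribed singularities on compact Hermitian manifolds}, arXiv:2511.02339.

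\bibitem[BT82]{BT82} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[BT87]{BT87} E. Bedford and B. A. Taylor, \emph{Fine topology, \v{S}ilov boundary, and $(dd^c)^n$}, J. Funct. Anal. \textbf{72} (1987), 225--251.

\bibitem[BB10]{BB10} R. Berman and S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010), 337--394.

\bibitem[BBGZ13]{BBGZ13} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, \emph{A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 179--245.

\bibitem[Blo03]{Blo03} Z. B{\l}ocki, \emph{Uniqueness and stability for the complex Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. \textbf{52} (2003), 1697--1701.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

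\bibitem[Ceg98]{Ceg98} U. Cegrell, \emph{Pluricomplex energy}, Acta Math. \textbf{180} (1998), 187--217.

\bibitem[DDL21]{DDL21} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. \textbf{379} (2021), 95--132.

\bibitem[EGZ09]{EGZ09} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. \textbf{22} (2009), 607--639.

\bibitem[GZ07]{GZ07} V. Guedj and A. Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. \textbf{250} (2007), 442--482.

\bibitem[GZ17]{GZ17} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

\bibitem[Kol98]{Kol98} S. Ko{\l}odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. \textbf{180} (1998), 69--117.

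\bibitem[Li26]{Li26} X. Li, \emph{Monge-Amp\`ere type equations on compact Hermitian manifolds with bounded mass property}, arXiv:2601.13446.

\bibitem[LLZ]{LLZ} Y. Li, G. Lin and X. Zhou, \emph{Monge-Amp\`ere type equation on compact Hermitian manifolds}, preprint.

\bibitem[LWZ23]{LWZ23} Y. Li, Z. Wang and X. Zhou, \emph{Degenerate complex Monge-Amp\`ere type equations on compact Hermitian manifolds and applications}, arXiv:2305.17955.

\bibitem[LWZ24]{LWZ24} Y. Li, Z. Wang and X. Zhou, \emph{On the range of a class of complex Monge-Amp\`ere operators on compact Hermitian manifolds}, arXiv:2404.03246.

\bibitem[PSW24]{PSW24} K. Pang, H. Sun and Z. Wang, \emph{Weak convergence of complex Monge-Amp\`ere operators on compact Hermitian manifolds}, arXiv:2412.11547.

\bibitem[Rai69]{Rai69} J. Rainwater, \emph{A note on the preceding paper}, Duke Math. J. \textbf{36} (1969), 799--800.

\end{thebibliography}

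\end{document}
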